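\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Hamiltonian Monte Carlo with H\"older forces]{Energy error of the leapfrog scheme with H\"older forces: from resonance to optimal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the cost of Hamiltonian Monte Carlo grows with the dimension for product targets whose force has H\"older regularity $s$. The exponent is sharp in the worst case, after optimizing both the step size and the trajectory length. The classical exponent $1/4$ holds for $s\ge 3/2$ and fails below, and trajectories of length one are optimal exactly when $s\ge3/5$. These results follow from matching upper and lower bounds for the energy error of the leapfrog scheme. At a fixed time, its mean-square order is $2s/(1-s)$ for $s\le1/5$, $(1+5s)/4$ for $1/5\le s\le1$, and $s+1/2$ for $1\le s\le3/2$, up to an arbitrarily small loss.
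\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the numerical integration of Newton's equation
\begin{equation}\label{eq:newton}
\dot x=v,\qquad \dot v=-\nabla U(x),\qquad z=(x,v)\in\R^d\times\R^d,
\end{equation}
when the force $-\nabla U$ has little regularity and the initial point is drawn from the Gibbs density $e^{-H}$, where $H(x,v)=U(x)+|v|^2/2$. This is the main step of Hamiltonian Monte Carlo (HMC) \cite{DKPR,BS}. The algorithm draws a Gaussian velocity, integrates \eqref{eq:newton} approximately, and accepts the end point with probability $\min(1,e^{-\Delta})$, where $\Delta$ is the energy error.

The standard test of such algorithms in high dimension is a target made of $n$ independent copies of $e^{-U}$. For smooth $U$, the number of steps needed to move a coordinate by a distance of order one grows like $n$ for random walk Metropolis \cite{RGG}. It grows like $n^{1/3}$ for the Metropolis-adjusted Langevin algorithm (MALA) \cite{RR}, and like $n^{1/4}$ for HMC \cite{BPRSS}. Vogrinc and Kendall \cite{VK} showed that the first two laws fail for rough targets, and found the anomalous exponents for fractional Brownian perturbations of a Gaussian. For HMC, the exponent $1/2$ was obtained in \cite{DHN} for piecewise affine potentials.

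The corresponding problem for HMC on H\"older classes has, to our knowledge, remained open. How much smoothness does the $n^{1/4}$ law need, and what replaces it when that smoothness is missing? The difficulty is that an HMC proposal consists of many deterministic steps, with no fresh randomness to decorrelate their errors. Moreover, when the force is not Lipschitz, \eqref{eq:newton} need not have a unique solution with which to compare the scheme.

\subsection*{The numerical scheme}
The leapfrog map $\Psi(x,v)=(x',v')$ with step $h>0$ is
\begin{equation}\label{eq:leap}
p=v-\tfrac h2\nabla U(x),\qquad x'=x+hp,\qquad v'=p-\tfrac h2\nabla U(x').
\end{equation}
A proposal uses $m$ steps and has length $T=mh$. The case $m=1$ is MALA. If $\nabla U$ has regularity $s\le2$, one step changes the energy by $O(h^{1+s})$. Adding these errors gives $\Delta=O(Th^s)$, which ignores all cancellation along the trajectory.

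\subsection*{Obtained exponents}
We prove that the worst-case size of $\Delta$, in a truncated mean-square sense, is
\begin{equation}\label{eq:size}
h^{s+1/2}T^{1/2}+h^{r(s)}T,\qquad 0<s\le\tfrac32,
\end{equation}
up to factors $h^{\pm\eps}$. The optimally tuned algorithm then costs $n^{\nu(s)+o(1)}$ steps. The exponents are
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
 & 0<s\le\frac15 & \frac15\le s\le\frac35 & \frac35\le s\le1 & 1\le s\le\frac32\\ \hline
r(s) & \dfrac{2s}{1-s} & \dfrac{1+5s}4 & \dfrac{1+5s}4 & s+\dfrac12\\
\nu(s) & \dfrac{1-2s-s^2}{(1+s)(1-2s)} & \dfrac{3-s}{3+3s} & \dfrac2{1+5s} & \dfrac1{1+2s}
\end{array}
\end{equation}
The first term of \eqref{eq:size} is the size that independent local errors would produce. The second is caused by resonances between the time grid and the force. It dominates at $T=1$ for every $s<1$.

\subsection*{Idea of the proof}
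\begin{enumerate}
\item For the upper bound, we write the energy error as a sum of trapezoidal quadrature errors along the numerical trajectory and split the rough part of $U$ by wavelength $\lambda$. For $s\le1$, the scheme with force mollified slightly above scale $\lambda$ is close to free transport for a time $\tau\approx\lambda^{(1-s)/2}$. On such an interval the positions at two different times serve as coordinates, and integration by parts shows that the local errors are almost orthogonal. A corrector transfers this estimate to the true scheme. The only property of the true dynamics that we use is preservation of volume.
\item For the lower bound, we place small quadratic wells along uniformly accelerated discrete paths. An orbit that meets each well on its descending side gains energy at every step, and this motion is stable. We find enough such orbits to match the upper bound, with one potential serving all step sizes and trajectory lengths.
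\end{enumerate}
Several ingredients have precedents. Gaining half an order in a quadrature problem is central to the numerical analysis of stochastic equations with irregular drift \cite{BDG}. Here the gain comes from velocity averaging \cite{GLPS}, which was adapted to discrete time in \cite{BD}. Time intervals depending on the frequency are used for rough wave equations in \cite{Ta} and for Newton's equation in \cite{CJ}. The corrector is a coboundary decomposition in the manner of Gordin \cite{Go}. The trapping mechanisms are phase stability in a synchrotron \cite{Mc} and the accelerator modes of the standard map \cite{Ch}. We prove all the versions that we need.

\subsection*{Organization of the paper}
Section \ref{sec:main} fixes the notation and states the results. Section \ref{sec:tools} contains the preliminary estimates, and Section \ref{sec:avg} the averaging estimate. The two bounds on the energy error are proved in Section \ref{sec:error} and applied to HMC in Section \ref{sec:scaling}. Two elementary lemmas are left to Appendix \ref{app}.

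\section{Notations and main results}\label{sec:main}

\subsection{Notations}
For $s\in(0,1]$, $C^{1+s}$ is the space of bounded functions whose gradient is bounded and $s$-H\"older. For $s\in(1,2]$, it is the space of functions in $C_b^2$ whose Hessian is $(s-1)$-H\"older. We put $\sigma=\min(s,1)$ and $\la p\ra=1+|p|$. The norm of $L^2(\R^{2d})$ with Lebesgue measure is $\|\cdot\|$.

We add a constant to $U$ so that $\int e^{-H}dz=1$, and write $\E$ for expectation under $e^{-H}$. Set
\[
G=e^{-H/2},\qquad \Delta=H\circ\Psi^m-H,\qquad D(h,m)=\|G\circ\Psi^m-G\|.
\]
Thus $D$ is the Hellinger distance between the Gibbs measure and its image after $m$ steps. By Lemma \ref{lem:hell} below, $D^2$ is comparable to $\E\min(\Delta^2,1)$.

For the product target, let $z^1,\dots,z^n$ be independent with density $e^{-H}$. Let $\Delta^i=\Delta(z^i)$, and let $x^1_k$ be the position component of $\Psi^k(z^1)$. The mean acceptance probability and the efficiency are
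\[
a_n=\E\min\big(1,e^{-\sum_i\Delta^i}\big),\qquad
\Eff_n=\frac1m\,\E\Big[|x^1_m-x^1_0|^2\min\big(1,e^{-\sum_i\Delta^i}\big)\Big].
\]
The second quantity is the expected squared jump of one block per gradient evaluation, in stationarity, as in \cite{BPRSS}. We call $1/\Eff_n$ the cost.

\subsection*{Some conventions}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $d,s,U$, on the orders of derivatives, and on parameters such as $\eps,\gamma,T_0$. They never depend on $h,m,n$ or on the wavelength $\lambda$. The letter $c$ denotes a positive constant that may change from line to line.

\subsection{Main results}

\begin{assumption}\label{ass}
Let $s\in(0,2]$. The potential is $U=V+W$ with $W\in C^{1+s}$. The function $V$ is smooth, each of its derivatives of order at least two is bounded, and $V(x)\ge c|x|-C$.
\end{assumption}

No convexity or smallness is required. The functions $r$ and $\nu$ are those of \eqref{eq:table}.

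\begin{theorem}[Energy error]\label{thm:error}
\leavevmode
\begin{enumerate}[(i)]
\item {\bf (Upper bound)} Under Assumption \ref{ass} there is $h_0>0$ such that, for all $h\le h_0$, $m\ge1$ and $\eps>0$,
\begin{align}
D(h,m)&\lesssim h^{-\eps}\big(h^{s+1/2}T^{1/2}+h^{r(s)}T\big)&&\text{if }s\le\tfrac32,\label{eq:upper}\\
D(h,m)&\lesssim h^2\big(T^{1/2}+T\big)&&\text{if }s>\tfrac32.\label{eq:upper2}
\end{align}
\item {\bf (Lower bound)} Let $s\in(0,3/2]$ and $T_0\ge1$, and let $V$ be as in Assumption \ref{ass}. There are a compactly supported $W\in C^{1+s}$ and $h_0\in(0,1/3)$ such that, for all $h\le h_0$ and $m\ge1$ with $T\le T_0$,
\begin{equation}\label{eq:lower}
D(h,m)\gtrsim|\log h|^{-5}\big(h^{s+1/2}T^{1/2}+h^{r(s)}T\big).
\end{equation}
\end{enumerate}
\end{theorem}

Let $U_*$ denote the potential given by Theorem \ref{thm:error}(ii).

\begin{theorem}[Optimal scaling]\label{thm:scaling}
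In (i)--(iii), let $s\in(0,3/2]$.
\begin{enumerate}[(i)]
\item {\bf (Attainable cost)} For every $U$ satisfying Assumption \ref{ass} and every $\eps>0$, there are $h_n\to0$ and $m_n$ with $m_nh_n\le1$ such that $a_n\to1$ and $\Eff_n\ge n^{-\nu(s)-\eps}$ for large $n$.
\item {\bf (Optimality)} For $U_*$ and all $n\ge3$, $h\le h_0$ and $T\le T_0$,
\[
\Eff_n\lesssim(\log n)^{10}\,n^{-\nu(s)}.
\]
\item {\bf (Critical step size)} Let $h=n^{-\alpha}$ with $\alpha>0$, and let $m=\lfloor t/h\rfloor$ for a fixed $t\in(0,T_0]$. If $\alpha>1/(2r(s))$, then $a_n\to1$ for every $U$ satisfying Assumption \ref{ass}. If $\alpha<1/(2r(s))$, then $a_n\to0$ for $U_*$. For $m=1$ the same holds with threshold $1/(2+2s)$.
\item {\bf (The classical law)} Let Assumption \ref{ass} hold with $s>3/2$. If $h=\kappa n^{-1/4}\le h_0$ and $T\le T_0$, then $a_n\ge1-C\kappa^2$.
\end{enumerate}
\end{theorem}

\subsection*{Discussion on the main results}
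\begin{enumerate}
\item {\bf Smooth targets.} The hypotheses of the $n^{1/4}$ law are verified in \cite{BPRSS} for potentials of class $C^4$; see \cite{DSZ} for a recent general treatment. The mixing estimates of \cite{CG,Ob} go beyond product targets and use a Lipschitz Hessian. For product targets, Theorem \ref{thm:scaling} shows that the threshold is a $\frac12$-H\"older Hessian. The step $n^{-1/4}$ works above it, and the exponent $1/4$ fails below it.
\item {\bf Rough targets.}
\begin{enumerate}
\item For $m=1$ and $1<s\le3/2$, the critical proposal variance is $h^2=n^{-1/(1+s)}$. This agrees with the exponent of \cite{VK} for random targets. Part (iii) extends it, as a worst-case statement, to $0<s\le1$, a range not covered there.
\item Adding local errors gives the cost exponent $1/(1+s)$ for $s\le1$ and $1/(2s)$ for $1\le s\le2$. The exponent $\nu(s)$ is strictly smaller for every $s\in(0,3/2]$.
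\item Order $3/2$ for Lipschitz forces is known for a randomized integrator \cite{BM}. Theorem \ref{thm:error} concerns the energy error of the deterministic scheme \eqref{eq:leap}, over the whole H\"older scale.
\end{enumerate}
\item {\bf Tuning.} For $s\ge3/5$, the optimal choice is $T\asymp1$ and $h\approx n^{-1/(2r(s))}$. For $s<3/5$, trajectories of length one cost $n^{1/(2r(s))+o(1)}$ on $U_*$, which is more than $n^{\nu(s)}$. The optimal trajectories then shrink, while the number of steps still diverges. For example, when $1/5\le s<3/5$,
\[
h\approx n^{-\frac2{3+3s}},\qquad T\approx n^{-\frac{1-s}{3+3s}}.
\]
Part (ii) is uniform in $h$ and $m$. Drawing them at random at each iteration, within that range and independently of the state, therefore cannot improve the exponent.
\item {\bf Scope.} Our lower bounds are worst-case statements, and a particular rough target may behave better. We do not identify limiting acceptance probabilities or estimate mixing times. Discontinuous forces, as in \cite{DHN}, lie outside Assumption \ref{ass}.
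\end{enumerate}

\section{Tools}\label{sec:tools}

\subsection{Hellinger distance and acceptance}
The map $\Psi$ is a composition of three continuous shears, so it is a homeomorphism preserving Lebesgue measure. It is also reversible: $\Psi^m$ followed by $v\mapsto-v$ is an involution.

\begin{lemma}\label{lem:hell}
Write $D=D(h,m)$.
\begin{enumerate}[(i)]
\item $D^2\asymp\E\min(\Delta^2,1)$, and $D(h,qm)\le qD$ for every integer $q\ge1$.
\item $1-\sqrt n\,D\le a_n\le e^{-nD^2/2}$.
\item If $T\le T_0$, then $\Eff_n\lesssim Th\,e^{-(n-1)D^2/2}$. There are $T_1\in(0,1]$ and $c_1>0$ such that $\Eff_n\ge\frac14Th\,(c_1-\sqrt n\,D)$ whenever $T\le T_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D^2=\E(1-e^{-\Delta/2})^2\gtrsim\E\min(\Delta^2,1)$. The involution exchanges the sets $\{\Delta>0\}$ and $\{\Delta<0\}$ and leaves $(G\circ\Psi^m-G)^2$ invariant. Hence
\[
D^2=2\E\big[(1-e^{-\Delta/2})^2;\Delta>0\big]\le2\E\min(\Delta^2,1).
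\]
The second claim in (i) follows from the triangle inequality and volume preservation.

Let $f=G^{\otimes n}$, $g=(G\circ\Psi^m)^{\otimes n}$ and $\rho=\int G\,(G\circ\Psi^m)=1-D^2/2$. Then $a_n=\int\min(f^2,g^2)\le\int fg=\rho^n$. Also
\[
1-a_n=\tfrac12\int|f^2-g^2|\le\Big(\int(f-g)^2\Big)^{1/2}=\big(2-2\rho^n\big)^{1/2}\le\sqrt n\,D.
\]
This proves (ii).

Since $|\nabla U(x)|\lesssim\la x\ra$, the discrete Gr\"onwall inequality gives $x_m-x_0=Tv_0+O(T^2\la z_0\ra)$ for $T\le T_0$. Using $\min(f^2,g^2)\le fg$ again,
\[
m\,\Eff_n\lesssim T^2\rho^{n-1}\int\la z\ra^2G\,(G\circ\Psi^m)\lesssim T^2\rho^{n-1}.
\]
On $\{|v_0|\ge1,\ |z_0|\le2\}$, which has probability $c_1>0$, we have $|x_m-x_0|\ge T/2$ if $T$ is small. Thus $m\,\Eff_n\ge\frac14T^2(c_1-(1-a_n))$. Since $T^2/m=Th$, (iii) follows.
\end{proof}

\subsection{The local error}
We use the position and the half-step velocity as coordinates. Put $F=-\nabla U$ and
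\[
S(x,v)=\big(x,v+\tfrac h2F(x)\big),\qquad \Theta(x,p)=\big(x+hp,\ p+hF(x+hp)\big).
\]
Both maps preserve volume, and $\Psi=S^{-1}\Theta S$. The trapezoidal error of a function $f$ is
\begin{equation}\label{eq:trap1}
e_f(x,p)=f(x+hp)-f(x)-\tfrac h2\,p\cdot\big(\nabla f(x)+\nabla f(x+hp)\big).
\end{equation}
If $f\in C^3$, then
\begin{equation}\label{eq:trap2}
e_f(x,p)=-\frac{h^3}2\int_0^1\theta(1-\theta)\,\nabla^3f(x+\theta hp)[p,p,p]\,d\theta.
\end{equation}
Below, $G$ is also regarded as a function of $(x,p)$, by substituting $p$ for $v$.

\begin{lemma}\label{lem:local}
For $h$ small enough and all $m\ge1$,
\[
D(h,m)\lesssim\Big\|\sum_{k<m}(G\,e_W)\circ\Theta^k\Big\|+Th^{1+\sigma}.
\]
\end{lemma}
\begin{proof}
Let $z=(x,p)$, $x'=x+hp$, $z_0=S^{-1}z$ and $z_1=\Psi z_0$. Expanding the kinetic energies in \eqref{eq:leap} gives the standard identity
\[
\delta:=H(z_1)-H(z_0)=e_U(z)+\tfrac{h^2}8\big(|\nabla U(x')|^2-|\nabla U(x)|^2\big).
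\]
By \eqref{eq:trap2}, $|e_V|\lesssim h^3|p|^3$. Since $\nabla W$ is $\sigma$-H\"older, $|e_W|\lesssim(h|p|)^{1+\sigma}$ and
\[
|\delta-e_W|\lesssim h^{2+\sigma}\la z\ra^3.
\]
Both $z_0$ and $z_1$ are within $Ch\la z\ra$ of $z$. For small $h$ it follows that
\[
G(z_0)+G(z_1)\lesssim e^{-c|z|},\qquad |G(z_0)-G(z)|\lesssim h\,e^{-c|z|}.
\]
Taylor's formula gives
\[
\big|G(z_1)-G(z_0)+\tfrac12\delta\,G(z_0)\big|\le\delta^2\max\big(G(z_0),G(z_1)\big).
\]
Consequently $(G\circ\Psi-G)\circ S^{-1}=-\frac12G\,e_W+R$ with $\|R\|\lesssim h^{2+\sigma}$. It remains to use
\[
(G\circ\Psi^m-G)\circ S^{-1}=\sum_{k<m}\big(-\tfrac12G\,e_W+R\big)\circ\Theta^k
\]
and volume preservation.
\end{proof}

We recall the Littlewood--Paley decomposition \cite[Chapter 2]{BCD}. One can write $W=\sum_\lambda W_\lambda$ over $\lambda=1,\frac12,\frac14,\dots$, with convergence in $C^1_b$, so that
\begin{equation}\label{eq:LP}
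\|\nabla^kW_\lambda\|_\infty\lesssim\lambda^{1+s-k}\qquad(k\ge0).
\end{equation}
For $\lambda<1$, the Fourier transform of $W_\lambda$ is supported in
\[
\mathcal A_\lambda=\{(2\lambda)^{-1}\le|\xi|\le2\lambda^{-1}\}.
\]
On bounded functions with spectrum in $\mathcal A_\lambda$, the operators $\lambda\partial_{x_i}$ and $(\lambda^2\Delta_x)^{-1}$ act by convolution with kernels bounded in $L^1$, uniformly in $\lambda$. Here $\Delta_x$ is the Laplacian.

Fix a small $\gamma\in(0,1/2)$. To a dyadic $\lambda<1$ we associate
\begin{equation}\label{eq:scales}
\Lambda=\lambda^{1-\gamma},\qquad \ell=\max(\lambda,h),\qquad b_\lambda=h\lambda^s(h/\ell)^2.
\end{equation}

\begin{definition}\label{def:osc}
A smooth function $u(x,p)$ is an \emph{oscillation} if $u(\cdot,p)$ has spectrum in $\mathcal A_\lambda$ for each $p$, and
\[
|\nabla_p^ju|\lesssim(\ell/\lambda)^j\la p\ra^3\qquad(j\ge0).
\]
A smooth function $A(x,p)$ is an \emph{amplitude} if
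\[
|\nabla_x^i\nabla_p^jA|\lesssim\Lambda^{-i}e^{-c|(x,p)|}\qquad(i,j\ge0).
\]
All functions are real, and the constants are uniform in $\lambda$ and $h$.
\end{definition}

If $u$ is an oscillation, so are $\lambda\partial_{x_i}u$, $(\lambda/\ell)\partial_{p_i}u$ and $(\lambda^2\Delta_x)^{-1}u$. If $A$ is an amplitude, so are $\lambda\partial_{x_i}A$ and $(\lambda/\ell)\partial_{p_i}A$.

We have two examples. First, $e_{W_\lambda}/b_\lambda$ is an oscillation. This follows from \eqref{eq:LP}, using \eqref{eq:trap1} if $\lambda\le h$ and \eqref{eq:trap2} if $\lambda>h$. Second, let $W^\Lambda$ be the convolution of $W$ with a standard mollifier at scale $\Lambda$. Then $G_\Lambda=Ge^{(W-W^\Lambda)/2}$ is an amplitude. Since $W$ is Lipschitz,
\begin{equation}\label{eq:weight}
|G-G_\Lambda|\lesssim\Lambda\,e^{-c|(x,p)|}.
\end{equation}

\subsection{The mollified scheme on a short interval}
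Let $F_\Lambda=-\nabla V-\nabla W^\Lambda$, and let $\Theta_\Lambda$ be the map $\Theta$ with $F_\Lambda$ in place of $F$. We have
\begin{equation}\label{eq:moll}
\|F-F_\Lambda\|_\infty\lesssim\Lambda^\sigma,\qquad \|\nabla^jF_\Lambda\|_\infty\lesssim\Lambda^{\sigma-j}\quad(j\ge1).
\end{equation}
Set
\begin{equation}\label{eq:tau}
\tau=c_*\lambda^{(1-\sigma)/2},
\end{equation}
where $c_*\in(0,1]$ is independent of $\lambda$ and $\gamma$ and is so small that
\begin{equation}\label{eq:small}
\tau^2\|\nabla F_\Lambda\|_\infty\le\tfrac1{10}.
\end{equation}
By \eqref{eq:moll}, we also have $\tau^2\|\nabla^jF_\Lambda\|_\infty\lesssim\Lambda^{1-j}$ for all $j\ge1$.

\begin{lemma}\label{lem:twist}
Write $(x_k,p_k)=\Theta_\Lambda^k(x,p)$.
\begin{enumerate}[(i)]
\item Let $B_k=\partial x_k/\partial p$ and $C_k=\partial p_k/\partial p$. For $k\ge1$ with $kh\le\tau$,
\[
|B_k|\le2\tau,\qquad|C_k|\le2,\qquad|B_k-B_{k-1}|\le2h,\qquad|C_k-C_{k-1}|\le h/\tau.
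\]
\item Let $0<t=kh\le\tau$. For each $x$, the map $p\mapsto y=x_k$ is a diffeomorphism of $\R^d$. Write $p=P(x,y)$, $p_k=Q(x,y)$ and $J=\det\partial_yP$. Then $J\asymp t^{-d}$, and for $j\ge1$,
\begin{equation}\label{eq:PQ}
|\nabla^j_{x,y}P|+|\nabla^j_{x,y}Q|\lesssim t^{-1}\Lambda^{1-j},\qquad|\nabla_x^jJ|\lesssim t^{-d}\Lambda^{-j}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B_0=0$, $C_0=I$ and
\[
B_k=B_{k-1}+hC_{k-1},\qquad C_k=C_{k-1}+h\nabla F_\Lambda(x_k)B_k.
\]
Part (i) follows by induction from \eqref{eq:small}.

For (ii), the positions satisfy $x_{i+1}-2x_i+x_{i-1}=h^2F_\Lambda(x_i)$. With boundary values $x_0=x$ and $x_k=y$, this is equivalent to
\begin{equation}\label{eq:bvp}
x_i=x+\frac ik(y-x)-h^2\sum_{l=1}^{k-1}\Gamma_{il}F_\Lambda(x_l),\qquad
\Gamma_{il}=\frac{\min(i,l)\,(k-\max(i,l))}k.
\end{equation}
Since $h^2\sum_l\Gamma_{il}\le t^2/8$, the right side is a contraction in the maximum norm. The solution is unique and smooth in $(x,y)$, and $|\partial_xx_i|,|\partial_yx_i|\le2$.

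We claim that $\max_i|\nabla^j_{x,y}x_i|\lesssim\Lambda^{1-j}$ for all $j\ge1$. Differentiate \eqref{eq:bvp} $j\ge2$ times. The term containing the $j$th derivatives of the $x_l$ is absorbed by \eqref{eq:small}. Every other term contains $\nabla^qF_\Lambda$ with $q\ge2$ and derivatives of orders $j_1+\dots+j_q=j$. By induction it is bounded by a constant times
\[
\Lambda^{1-q}\prod_{a=1}^q\Lambda^{1-j_a}=\Lambda^{1-j}.
\]
This proves the claim. The same computation gives $t^2|\nabla^j_{x,y}[F_\Lambda(x_l)]|\lesssim\Lambda^{1-j}$. Now
\[
P=\frac{y-x}t-h\sum_{l=1}^{k-1}\Big(1-\frac lk\Big)F_\Lambda(x_l),\qquad Q=P+h\sum_{l=1}^kF_\Lambda(x_l).
\]
These formulas give the bounds on $P$ and $Q$, as well as $|t\,\partial_yP-I|\le1/5$. The statements about $J$ follow.
\end{proof}

\section{Quantitative averaging of oscillatory functionals}\label{sec:avg}

Throughout this section, $\lambda<1$ is dyadic and $h\le\tau$. In particular $\ell\lesssim\tau$. We consider $\varphi=Au$, where $A$ is an amplitude and $u$ is an oscillation. We first treat the mollified scheme.

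\begin{lemma}[Decay of correlations]\label{lem:corr}
If $\ell\lambda^{-\gamma}\le kh\le\tau$, then
\[
\Big|\int\varphi\,(\varphi\circ\Theta_\Lambda^k)\,dx\,dp\Big|\lesssim\lambda.
\]
\end{lemma}
\begin{proof}
Let $t=kh$. By Lemma \ref{lem:twist}(ii), the integral equals
\[
I=\iint u(x,P)\,M(x,y)\,dx\,dy,\qquad M=A(x,P)\,A(y,Q)\,u(y,Q)\,J.
\]
Choose an integer $q$ with $2q\gamma\ge1$, and let $u_q=(\lambda^2\Delta_x)^{-q}u$, which is an oscillation. For fixed $y$, define
\[
\beta(x',x)=\lambda^{2q}\,u_q\big(x',P(x,y)\big)\,M(x,y).
\]
The integrand of $I$ is $(\Delta_{x'}^q\beta)(x,x)$. By Lemma \ref{lem:diag}, we may replace it by $(\Delta_x^q\beta)(x,x)$. The decay required in that lemma is supplied by the factor $A(x,P)$.

The derivatives now fall only on slowly varying quantities. Indeed, the lower bound on $t$ gives $\Lambda/t\le\lambda/\ell$, so \eqref{eq:PQ} implies
\[
|\nabla_x^jP|+|\nabla_x^jQ|\lesssim(\lambda/\ell)\,\Lambda^{-j}\qquad(j\ge1).
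\]
Each velocity derivative of $u$, $u_q$ or $A$ costs at most $\ell/\lambda$. Each position derivative of $A$, and each derivative of $J$, costs at most $\Lambda^{-1}$. The position arguments of $u_q$ and $u$ are $x'$ and $y$, and they are not differentiated. The chain rule therefore gives
\[
|\Delta_x^q\beta|\lesssim(\lambda/\Lambda)^{2q}\,\la P\ra^3e^{-c|(x,P)|}\,t^{-d}.
\]
Since $t^{-d}\asymp J$, changing variables back gives $|I|\lesssim\lambda^{2q\gamma}\le\lambda$.
\end{proof}

Put
\[
\Sigma_j\varphi=\sum_{k<j}\varphi\circ\Theta_\Lambda^k,\qquad N=\frac\ell h\,\lambda^{-\gamma}.
\]

\begin{lemma}\label{lem:block}
If $1\le j\le K$ and $Kh\le\tau$, then
\[
\|\Sigma_j\varphi\|\lesssim\sqrt{KN},\qquad\|\nabla_p\Sigma_j\varphi\|\lesssim\frac\tau\lambda\sqrt{KN}.
\]
\end{lemma}
\begin{proof}
Expand the square and use volume preservation. Lags smaller than $N$ contribute $O(1)$ each, by the Cauchy--Schwarz inequality. The remaining lags contribute $O(\lambda)$ each, by Lemma \ref{lem:corr}. Since $K\lambda\le\lambda/h\le N$, we obtain $\|\Sigma_j\varphi\|^2\lesssim KN$.

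For the derivative, write
\[
\nabla_p\Sigma_j\varphi=\sum_{k<j}B_k^{\top}\big(\nabla_x\varphi\circ\Theta_\Lambda^k\big)+\sum_{k<j}C_k^{\top}\big(\nabla_p\varphi\circ\Theta_\Lambda^k\big).
\]
Sum by parts in $k$ and apply the pointwise bounds of Lemma \ref{lem:twist}(i). This gives
\[
\|\nabla_p\Sigma_j\varphi\|\lesssim\tau\max_{i\le j}\|\Sigma_i(\nabla_x\varphi)\|+\max_{i\le j}\|\Sigma_i(\nabla_p\varphi)\|.
\]
Each component of $\lambda\nabla_x\varphi$ and of $(\lambda/\ell)\nabla_p\varphi$ is a sum of two products of an amplitude and an oscillation. The first estimate applies to them. The right side is thus at most $C\lambda^{-1}(\tau+\ell)\sqrt{KN}$, and $\ell\lesssim\tau$.
\end{proof}

We now pass to the true scheme and to an arbitrary number of steps.

\begin{proposition}\label{prop:avg}
For every $m\ge1$,
\[
\Big\|\sum_{k<m}\varphi\circ\Theta^k\Big\|\lesssim\lambda^{-2\gamma}\,\frac{\ell^{1/2}}h\,\big(T^{1/2}+T\tau^{-1/2}\big).
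\]
\end{proposition}
\begin{proof}
Let $K=\min(m,\lfloor\tau/h\rfloor)$ and define the corrector $\chi=K^{-1}\sum_{j=1}^K\Sigma_j\varphi$. Since $\Sigma_j\varphi-(\Sigma_j\varphi)\circ\Theta_\Lambda=\varphi-\varphi\circ\Theta_\Lambda^j$, we have
\begin{equation}\label{eq:cob}
\varphi=(\chi-\chi\circ\Theta)+(\chi\circ\Theta-\chi\circ\Theta_\Lambda)+K^{-1}(\Sigma_K\varphi)\circ\Theta_\Lambda.
\end{equation}
The maps $\Theta$ and $\Theta_\Lambda$ have the same position component $x'=x+hp$. Their velocity components differ by $h(F-F_\Lambda)(x')$. Every map on the segment joining them is a composition of two shears and so preserves volume. By \eqref{eq:moll} and Lemma \ref{lem:block},
\[
\|\chi\circ\Theta-\chi\circ\Theta_\Lambda\|\lesssim h\Lambda^\sigma\|\nabla_p\chi\|
\lesssim\frac h\tau\cdot\frac{\tau^2\Lambda^\sigma}\lambda\sqrt{KN}\lesssim\lambda^{-\gamma}\sqrt{N/K}.
\]
In the last step we used $h/\tau\le1/K$ and \eqref{eq:tau}.

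Compose \eqref{eq:cob} with $\Theta^k$ and sum over $k<m$. The first term telescopes. Since $\Theta$ preserves volume and $K\le m$,
\[
\Big\|\sum_{k<m}\varphi\circ\Theta^k\Big\|\lesssim\sqrt{KN}+\lambda^{-\gamma}m\sqrt{N/K}\lesssim\lambda^{-\gamma}m\sqrt{N/K}.
\]
Finally, $m/\sqrt K\lesssim\sqrt m+m\sqrt{h/\tau}$. Substituting the value of $N$ and $m=T/h$ proves the claim.
\end{proof}

\section{Sharp order of the energy error}\label{sec:error}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:error}(i)]
Note that $r(s)\le1+\sigma$. By Lemma \ref{lem:local}, it suffices to bound $\sum_\lambda E_\lambda$, where
\[
E_\lambda=\Big\|\sum_{k<m}(G\,e_{W_\lambda})\circ\Theta^k\Big\|.
\]
Let $\lambda_*=(h/c_*)^{2/(1-s)}$ if $s<1$, and $\lambda_*=h^2$ if $s\ge1$. For small $h$ we have $\lambda_*\le h$, and $h\le\tau$ whenever $\lambda>\lambda_*$.

\emph{Step 1: the extreme wavelengths.} By \eqref{eq:trap2}, $E_1\lesssim Th^2$. For $\lambda\le\lambda_*$, the triangle inequality gives $E_\lambda\lesssim mb_\lambda=T\lambda^s$. Hence
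\[
\sum_{\lambda\le\lambda_*}E_\lambda\lesssim T\lambda_*^s\lesssim
\begin{cases}Th^{2s/(1-s)},&s<1,\\ Th^2,&s\ge1.\end{cases}
\]
For $s<1$ we have $r(s)=\min\{2s/(1-s),(1+5s)/4\}$, so these terms are acceptable.

\emph{Step 2: the remaining wavelengths.} Let $\lambda_*<\lambda<1$. By \eqref{eq:weight}, replacing $G$ by $G_\Lambda$ changes $E_\lambda$ by at most $Cmb_\lambda\Lambda$. Apply Proposition \ref{prop:avg} with $A=G_\Lambda$ and $u=e_{W_\lambda}/b_\lambda$. We get
\begin{equation}\label{eq:Elambda}
E_\lambda\lesssim\lambda^{-2\gamma}\Big(\mu_\lambda T^{1/2}+\mu_\lambda\lambda^{-(1-\sigma)/4}\,T+\lambda^{1+s}(h/\ell)^2\,T\Big),
\end{equation}
where
\[
\mu_\lambda=\begin{cases}h^{1/2}\lambda^s,&\lambda\le h,\\ h^2\lambda^{s-3/2},&\lambda\ge h.\end{cases}
\]

Suppose that $s\le3/2$. Then $\mu_\lambda\le h^{s+1/2}$, and the last coefficient in \eqref{eq:Elambda} is at most $h^{1+\sigma}$. For $s\ge1$, the middle coefficient is $\mu_\lambda\le h^{r(s)}$. For $s<1$, the middle coefficient decreases on $[h,1]$ and is a power of $\lambda$ on $[\lambda_*,h]$. Its maximum is therefore attained at $\lambda=h$ or at $\lambda=\lambda_*$. The respective values are
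\[
h^{(1+5s)/4}\qquad\text{and}\qquad h^{1/2}\lambda_*^{(5s-1)/4}\asymp h^{2s/(1-s)}.
\]
There are $O(|\log h|)$ wavelengths, and $\lambda_*$ is comparable to a fixed power of $h$. Taking $\gamma$ small proves \eqref{eq:upper}.

If $s>3/2$, choose $2\gamma<s-3/2$. The sums of \eqref{eq:Elambda} over $\lambda\le h$ and over $\lambda>h$ are then geometric. Both are $O(h^2(T^{1/2}+T))$, which proves \eqref{eq:upper2}.
\end{proof}

\subsection{Lower bound}
Fix $s\in(0,3/2]$, $T_0\ge1$ and $V$. We first construct a function $w$ of one variable.

Choose $\phi\in C_c^\infty((-\frac12,\frac12))$ with $\phi(u)=u^2/2$ for $|u|\le2/5$. A \emph{well} of width $\lambda$ and centre $y$ is the function $\lambda^{1+s}\phi((x-y)/\lambda)$. For $|x-y|\le2\lambda/5$ it equals $\omega^2(x-y)^2/2$, where $\omega^2=\lambda^{s-1}$.

Let $j_0$ be a large integer, and let $\eta_j=(6/7)^{j/2}$. For every $j\ge j_0$ we place one family of wells of type A and, if $s<1$, one family of type B. Each family occupies its own interval $[b,b+j^{-2}]$, and these intervals are disjoint subsets of $(0,1)$. Writing $\eta=\eta_j$, set
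\[
\lambda=\eta\ \ \text{(type A)},\qquad \lambda=\eta^{2/(1-s)}\ \ \text{(type B)},\qquad\varsigma=\lambda\omega^2\eta^2.
\]
Thus $\varsigma=\eta^{2+s}$ in type A. In type B we have $\omega\eta=1$ and $\varsigma=\lambda$. In both cases $\lambda\le\eta$ and $\omega\eta\le1$. The centres are the points of $[b+\eta,\,b+j^{-2}-\eta]$ of the form
\[
b+(k+1)\eta+\tfrac12\varsigma k(k-1)\quad\text{(type A)},\qquad b+k\lambda\quad\text{(type B)},\qquad k=0,1,2,\dots
\]
All these wells have disjoint supports. Let $w$ be their sum. By Lemma \ref{lem:bumps}, $w\in C^{1+s}$, and we may take $j_0$ so large that
\begin{equation}\label{eq:weak}
(6+T_0)\|w'\|_\infty\le\tfrac1{10}.
\end{equation}

Let $\zeta\in C_c^\infty(\R^d)$ equal one near the cube $[-6-T_0,6+T_0]^d$. Define
\[
W(x)=\zeta(x)\big(w(x^{(1)})-V(x)\big),
\]
where $x^{(1)}$ is the first coordinate. On the cube, $U=w(x^{(1)})$ up to the normalizing constant. We shall only use orbits of duration at most $5+T_0$ whose other position and velocity coordinates start in $[-1,1]$. Those coordinates move freely, stay in the cube and contribute nothing to the energy error. We therefore omit them from the notation.

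For every sufficiently small $h$ there is $j\ge j_0$ with
\begin{equation}\label{eq:hj}
3\eta_j^2\le h^2\le\tfrac72\eta_j^2.
\end{equation}
Then $j\asymp|\log h|$.

\begin{lemma}[Trapped orbits]\label{lem:trap}
Let $j_0$ be large enough. Assume \eqref{eq:hj} and $T=mh\le j^{-2}/4$. For each family of index $j$ there is a set $\mathcal E\subset[0,1]\times[0.5,0.7]$ on which $\Delta\ge T\lambda^s/10$. Its measure satisfies
\[
|\mathcal E|\gtrsim j^{-2}\big(h/T+h^{(1+s)/2}\big)\quad\text{in type A},\qquad|\mathcal E|\gtrsim j^{-2}\quad\text{in type B}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reference paths.} A \emph{track} is a sequence of centres $y_0,\dots,y_m$ of the family such that
\[
y_{k+1}-y_k=y_1-y_0+k\varsigma\in[\eta,1.1\eta]\qquad(0\le k<m).
\]
Such a sequence advances by at most $1.1\eta m\le j^{-2}/5$.

In type A, consecutive centres are at distance between $\eta$ and $\eta+\eta^{1+s}\le1.1\eta$. Every centre in the left half of the interval therefore starts a track. This gives at least $cj^{-2}/\eta$ tracks.

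In type B, take any centre in the left half and any first increment in $\lambda\mathbb Z\cap[\eta,1.05\eta]$. Since $m\varsigma\le\lambda/\eta=\eta^{1+2s/(1-s)}\le0.05\eta$, this defines a track. There are at least $cj^{-2}\eta/\lambda^2$ of them.

\emph{Step 2: stability.} Fix a track and put $\delta_*=\lambda\eta^2/h^2$. By \eqref{eq:hj}, $\delta_*\in[2\lambda/7,\lambda/3]$. Consider the box of initial data
\[
x_0=y_0-\delta_*+\xi_0,\qquad v_0=\frac{y_1-y_0-\varsigma/2}h+u,
\]
\[
|\xi_0|\le\frac\lambda{200},\qquad|u|\le\frac\lambda{600}\max(T^{-1},\omega).
\]
Write the leapfrog positions as $x_k=y_k-\delta_*+\xi_k$. Whenever $|\xi_k|\le\lambda/100$, the point $x_k$ lies in the quadratic part of the well centred at $y_k$, and
\begin{equation}\label{eq:force}
F(x_k)=\omega^2(\delta_*-\xi_k)=\varsigma h^{-2}-\omega^2\xi_k\ge0.27\lambda^s.
\end{equation}
As long as this holds, \eqref{eq:leap} gives
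\[
\xi_1=(1-\tfrac12h^2\omega^2)\xi_0+hu,\qquad\xi_{k+1}-2\xi_k+\xi_{k-1}=-h^2\omega^2\xi_k.
\]
Since $h^2\omega^2\le7/2$, there is $\theta\in(0,\pi)$ with $\cos\theta=1-h^2\omega^2/2$, and $\sin\theta\ge h\omega/3$. The solution is
\[
\xi_k=\xi_0\cos k\theta+hu\,\frac{\sin k\theta}{\sin\theta}.
\]
Hence $|\xi_k|\le|\xi_0|+|u|\min(kh,3/\omega)\le\lambda/100$ for $k\le m$. By induction, \eqref{eq:force} holds for all $0\le k\le m$.

\emph{Step 3: the energy gain.} We have $(y_1-y_0)/h\in[0.53,0.64]$ and $|u|\le\lambda/(300h)$, while $\varsigma/h$ is small. Thus $v_0\in[0.5,0.7]$. By \eqref{eq:force},
\[
v_m-v_0=\frac h2\sum_{k<m}\big(F(x_k)+F(x_{k+1})\big)\ge0.27\,T\lambda^s.
\]
The kinetic energy therefore increases by at least $0.13\,T\lambda^s$. Since $\lambda\le h\le T$, the change in potential energy satisfies
\[
\tfrac12\omega^2\big|(\delta_*-\xi_m)^2-(\delta_*-\xi_0)^2\big|\le0.01\lambda^{1+s}\le0.01\,T\lambda^s.
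\]
This proves $\Delta\ge T\lambda^s/10$ on the box.

\emph{Step 4: the measure.} Boxes with different $y_0$ are disjoint in position. Boxes with the same $y_0$ and different $y_1$ have central velocities at least $\lambda/h$ apart, so they are also disjoint. Each box has area comparable to $\lambda^2\max(T^{-1},\omega)$. Let $\mathcal E$ be their union. In type A, Step 1 gives
\[
|\mathcal E|\gtrsim j^{-2}\eta\max(T^{-1},\eta^{(s-1)/2}),
\]
and in type B it gives $|\mathcal E|\gtrsim j^{-2}\eta\omega=j^{-2}$. Since $\eta\asymp h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}(ii)]
Let $j$ satisfy \eqref{eq:hj}, and suppose first that $T\le j^{-2}/4$. The function $G$ is bounded below on bounded sets. On the sets of Lemma \ref{lem:trap},
\[
|G\circ\Psi^m-G|=G\,(1-e^{-\Delta/2})\gtrsim T\lambda^s.
\]
Type A contributes at least $cj^{-2}(h^{2s+1}T+h^{(1+5s)/2}T^2)$ to the squared $L^2$ norm. If $s<1$, type B contributes at least $cj^{-2}h^{4s/(1-s)}T^2$. If $s\ge1$, then $h^{r(s)}T\le h^{s+1/2}T^{1/2}$. In all cases, with $\mathcal E_m$ the union of these sets,
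\begin{equation}\label{eq:short}
\|G\circ\Psi^m-G\|_{L^2(\mathcal E_m)}\gtrsim j^{-1}\big(h^{s+1/2}T^{1/2}+h^{r(s)}T\big).
\end{equation}

Now let $j^{-2}/4<T\le T_0$. The orbits may cross other families of wells, and we must exclude cancellation. Put
\[
m'=\lfloor j^{-2}/(4h)\rfloor,\qquad q=\lceil4/T\rceil,\qquad M=qm.
\]
Then $m'h\asymp j^{-2}$, $q\lesssim j^2$ and $4\le Mh\le4+T_0$. By \eqref{eq:weak}, an orbit starting in $\mathcal E_{m'}$ moves to the right with speed in $[0.4,0.8]$ up to step $M+m'$. Between steps $M$ and $M+m'$ it lies in $(1,6+T_0)$, where the force vanishes. Hence $G\circ\Psi^{M+m'}=G\circ\Psi^M$ on $\mathcal E_{m'}$, and on this set
\[
G\circ\Psi^{m'}-G=(G-G\circ\Psi^M)\circ\Psi^{m'}+(G\circ\Psi^M-G).
\]
By volume preservation and Lemma \ref{lem:hell}(i), the right side has norm at most $2D(h,M)\le2qD(h,m)$. Applying \eqref{eq:short} with $m'$ in place of $m$ gives
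\[
D(h,m)\gtrsim j^{-5}\big(h^{s+1/2}+h^{r(s)}\big).
\]
Since $T\le T_0$ and $j\asymp|\log h|$, this proves \eqref{eq:lower}.
\end{proof}

\section{Optimal scaling of Hamiltonian Monte Carlo}\label{sec:scaling}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
For (i)--(iii), write $r=r(s)$, $\nu=\nu(s)$ and
\[
X=h^{s+1/2}T^{1/2},\qquad Y=h^rT.
\]
From \eqref{eq:table} we have $s<r\le s+1/2$, and $r\ge1$ exactly when $s\ge3/5$. Moreover,
\[
\nu=\frac1{2r}\quad\text{if }r\ge1,\qquad\nu=\frac{1+s-r}{1+2s-r}\quad\text{if }r\le1.
\]
In particular $\nu\le1$.

(i) Define
\[
\alpha=\frac1{2r}\quad\text{if }r\ge1,\qquad\alpha=\frac1{2(1+2s-r)}\quad\text{if }r<1,\qquad\beta=\frac12-r\alpha.
\]
Direct substitution shows that
\[
0\le\beta\le\alpha,\qquad\alpha+\beta=\nu,\qquad(2s+1)\alpha+\beta\ge1.
\]
Take $h=n^{-\alpha-\eps/2}$ and $m=\lfloor T_1n^{-\beta}/h\rfloor$, with $T_1$ from Lemma \ref{lem:hell}. Then $T\asymp n^{-\beta}$ and $X+Y\lesssim n^{-1/2-r\eps/2}$. Estimate \eqref{eq:upper}, with a sufficiently small loss, gives $\sqrt n\,D\to0$. By Lemma \ref{lem:hell}, $a_n\to1$ and $\Eff_n\gtrsim Th\asymp n^{-\nu-\eps/2}$.

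(ii) If $r\ge1$, then $Th=T^{1-1/r}Y^{1/r}\lesssim Y^{2\nu}$. If $r\le1$, then
\[
Th=X^{2a}Y^{1-a},\qquad a=\frac{1-r}{1+2s-r}\in[0,1],
\]
and $2a+(1-a)=2\nu$. In both cases \eqref{eq:lower} gives $Th\lesssim(|\log h|^5D)^{2\nu}$. By Lemma \ref{lem:hell}(iii),
\[
\Eff_n\lesssim|\log h|^{10}D^{2\nu}e^{-(n-1)D^2/2}\lesssim|\log h|^{10}n^{-\nu}.
\]
This proves the claim for $h\ge1/n$. For $h<1/n$ we simply use $\Eff_n\lesssim Th\lesssim1/n\le n^{-\nu}$.

(iii) If $T\asymp1$, then $X+Y\asymp h^r$. If $m=1$, then $X+Y\asymp h^{1+s}$. By Theorem \ref{thm:error}, $nD^2\to0$ above the stated thresholds. Below them, $nD^2\to\infty$ for $U_*$. Lemma \ref{lem:hell}(ii) gives the conclusion.

(iv) Combine \eqref{eq:upper2} with Lemma \ref{lem:hell}(ii).
\end{proof}

\appendix
\section{Two technical lemmas}\label{app}

\begin{lemma}\label{lem:diag}
Let $\beta(x',x)$ be smooth on $\R^d\times\R^d$. Suppose that its derivatives of order at most $2q$, restricted to $x'=x$, are integrable. Then
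\[
\int(\Delta_{x'}^q\beta)(x,x)\,dx=\int(\Delta_x^q\beta)(x,x)\,dx.
\]
\end{lemma}
\begin{proof}
Let $g$ be a derivative of $\beta$ of order $2q-1$. The function $(\partial_{x'_i}g+\partial_{x_i}g)(x,x)$ is a derivative of $x\mapsto g(x,x)$, so its integral vanishes. Each $\partial_{x'_i}$ can therefore be replaced by $-\partial_{x_i}$ under the integral. Do this $2q$ times.
\end{proof}

\begin{lemma}\label{lem:bumps}
Let $s\in(0,3/2]$ and $\phi\in C_c^\infty((-\frac12,\frac12))$. Suppose that $\lambda_i\in(0,1]$ tend to zero and that the intervals $(y_i-\lambda_i/2,\,y_i+\lambda_i/2)$ are disjoint. Then
\[
w(x)=\sum_i\lambda_i^{1+s}\phi\Big(\frac{x-y_i}{\lambda_i}\Big)
\]
belongs to $C^{1+s}$, and $\|w'\|_\infty\le\|\phi'\|_\infty\max_i\lambda_i^s$.
\end{lemma}
\begin{proof}
Let $k=1$ if $s\le1$, and $k=2$ otherwise. Since the supports are disjoint and $k<1+s$, the series and its first $k$ derivatives converge uniformly. The bound on $w'$ follows. By scaling, the $k$th derivative of each summand has $(1+s-k)$-H\"older seminorm equal to that of $\phi^{(k)}$. At most two summands contribute to $w^{(k)}(x)-w^{(k)}(x')$, so the seminorm of $w^{(k)}$ is at most twice as large.
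\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BPRSS} A. Beskos, N. Pillai, G. Roberts, J. M. Sanz-Serna and A. Stuart, Optimal tuning of the hybrid Monte Carlo algorithm, \emph{Bernoulli} 19 (2013), 1501--1534.
\bibitem{BD} F. Bouchut and L. Desvillettes, Averaging lemmas without time Fourier transform and application to discretized kinetic equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999).
\bibitem{BM} N. Bou-Rabee and M. Marsden, Unadjusted Hamiltonian MCMC with stratified Monte Carlo time integration, \emph{Ann. Appl. Probab.} 35 (2025).
\bibitem{BS} N. Bou-Rabee and J. M. Sanz-Serna, Geometric integrators and the Hamiltonian Monte Carlo method, \emph{Acta Numer.} 27 (2018).
\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Approximation of SDEs: a stochastic sewing approach, \emph{Probab. Theory Related Fields} 181 (2021).
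\bibitem{CJ} N. Champagnat and P.-E. Jabin, Well posedness in any dimension for Hamiltonian flows with non BV force terms, \emph{Comm. Partial Differential Equations} 35 (2010).
\bibitem{CG} Y. Chen and K. Gatmiry, When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm?, arXiv:2304.04724.
\bibitem{Ch} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, \emph{Phys. Rep.} 52 (1979).
\bibitem{DHN} V. C. Dinh, L. S. T. Ho and C. V. Nguyen, Hamiltonian Monte Carlo on ReLU neural networks is inefficient, \emph{NeurIPS} (2024), arXiv:2410.22065.
\bibitem{DSZ} P. Dobson, J. M. Sanz-Serna and K. C. Zygalakis, Optimal scaling of MCMC algorithms: the Hamiltonian approach, arXiv:2607.00586.
\bibitem{DKPR} S. Duane, A. D. Kennedy, B. J. Pendleton and D. Roweth, Hybrid Monte Carlo, \emph{Phys. Lett. B} 195 (1987).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
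\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{Mc} E. M. McMillan, The synchrotron: a proposed high energy particle accelerator, \emph{Phys. Rev.} 68 (1945).
\bibitem{Ob} S. Oberd\"orster, High-probability uniform mixing via Dobrushin contraction and accelerated Hamiltonian Monte Carlo, arXiv:2611.21305.
\bibitem{RGG} G. O. Roberts, A. Gelman and W. R. Gilks, Weak convergence and optimal scaling of random walk Metropolis algorithms, \emph{Ann. Appl. Probab.} 7 (1997).
\bibitem{RR} G. O. Roberts and J. S. Rosenthal, Optimal scaling of discrete approximations to Langevin diffusions, \emph{J. R. Stat. Soc. Ser. B} 60 (1998).
\bibitem{Ta} D. Tataru, Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation, \emph{Amer. J. Math.} 122 (2000).
\bibitem{VK} J. Vogrinc and W. S. Kendall, Counterexamples for optimal scaling of Metropolis--Hastings chains with rough target densities, \emph{Ann. Appl. Probab.} 31 (2021), 972--1019.
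\end{thebibliography}
\end{document}
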